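\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\Om}[1]{\widehat F_{\pv V}(#1)}
\newcommand{\LSl}{\mathcal L\pv{Sl}}
\newcommand{\Kar}{\mathbb K}
\newcommand{\Mir}{\mathcal M_{\pv V}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\te}[1]{\mathsf t_{#1}}
\newcommand{\be}[1]{\mathsf i_{#1}}
\newcommand{\ole}[1]{\overleftarrow{#1}}
\newcommand{\ori}[1]{\overrightarrow{#1}}
\newcommand{\li}[1]{\overleftarrow{#1}.\overrightarrow{#1}}
\newcommand{\mk}[3]{(#1\,|\,#2\,|\,#3)}
\newcommand{\dia}{{\diamond}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

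\begin{document}

\title[Local substitutions and the mirage of a subshift]{Local substitutions and the flow invariance of the Karoubi envelope of the mirage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Costa and Steinberg that the
Karoubi envelope of the mirage of a subshift is, up to continuous
equivalence, invariant under flow equivalence. Sliding block codes,
symbol expansions and symbol contractions are treated by a single
construction, in which they act on bi-infinite sequences with a marked
interval. Functoriality then follows by density, and flow invariance
reduces to an identity between words of length at most two. The proof
also shows that the underlying pseudovariety need not be monoidal.
\end{abstract}

\maketitle

\section{Introduction}

Almeida showed that subshifts determine regular $\J$-classes of
relatively free profinite semigroups, and thereby attached a profinite
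group $G_{\pv V}(\X)$ to each irreducible subshift $\X$ and each
pseudovariety $\pv V$ containing $\LSl$~\cite{Almeida:2005}. Costa
proved that this group is a conjugacy invariant when
$\pv V=\pv V*\pv D$~\cite{Costa:2006}. His work involves the
\emph{mirage} $\Mir(\X)$, which consists of the pseudowords having no
finite factors other than blocks of~$\X$.

After obtaining a flow invariant from the Karoubi envelope of the
syntactic semigroup~\cite{CS:2016}, Costa and Steinberg turned
in~\cite{CS:2021} to the Karoubi envelope $\Kar(\Mir(\X))$ of the
mirage, a compact category. Assuming
$\LSl\subseteq\pv V=\pv V*\pv D$, they proved that it depends
functorially on $\X$. Their main theorem says that, if $\pv V$ is also
monoidal, then flow equivalent subshifts yield continuously equivalent
categories. The flow invariance of $G_{\pv V}(\X)$ follows. This
consequence is quoted in later work~\cite{Costa:2023,ACG:2026}, but we
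know of no second proof of the theorem.

The original proof, in Sections 4 to 6 of~\cite{CS:2021}, has two
separate parts. For conjugacies, it develops a calculus of block codes
on pseudowords, and reaches functoriality by factoring morphisms through
$1$-codes. For symbol expansions, it sorts the pseudowords of the
expanded mirage into five types, and then checks naturality in four
cases with the help of a cancellation property of pseudowords.

In this paper we replace both parts by one construction. An arrow
$(e,u,f)$ of the Karoubi envelope is a limit of ordinary bi-infinite
sequences with a marked interval: the interval holds a word close to
$u$, and outside it are the rays of $e$ and $f$. Any rule that replaces
each letter by a word depending on the nearby letters acts on such
marked sequences, and this action obviously respects composition. We
call these rules \emph{local substitutions}. Their action extends
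continuously to the limits, and so they induce functors. If the arrow
lies in the mirage of $\X$, then the orbits of the approximating
sequences eventually stay in any given neighborhood of $\X$. Hence local
identities valid on $\X$ pass to the mirage. In particular, an identity
\[
  p(z)\,\varphi(z)=z_0\,p(\sigma z)\qquad(z\in\X)
\]
between words makes the functor induced by $\varphi$ isomorphic to the
identity functor. A contraction followed by an expansion satisfies such
an identity, and the theorem follows. No $1$-codes, classification of
pseudowords or cancellation properties are needed.

The only step in which it matters whether $\pv V$ is monoidal is the
continuous extension just mentioned. We carry it out first for monoidal
$\pv V$, which is all that the main theorem of~\cite{CS:2021} requires.
An appendix does it in general. Flow invariance therefore holds whenever
$\LSl\subseteq\pv V=\pv V*\pv D$, and so, for instance, for the
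non-monoidal pseudovariety $\LSl$.

Several ingredients have earlier sources. As in~\cite{CS:2021}, we start
from the Parry--Sullivan theorem, and the functors and the natural
isomorphism at which we arrive are the ones found there. Local
substitutions are a variant of the word block codes of Boyle, Carlsen
and Eilers~\cite{BCE:2017}. Marked sequences are modeled on the
profinite semigroupoids that Almeida and Costa built from Rauzy
graphs~\cite{AC:2009,AC:2016}. The wreath product computation in
Lemma~\ref{l:wreath} is classical (cf.~\cite[Chapter~10]{Almeida:1994}),
and the appendix adapts the insertion of idempotents used in the delay
theorem of Straubing and Tilson~\cite{Straubing:1985,Tilson:1987}.

Sections~\ref{s:dynamics} and~\ref{s:profinite} contain the
preliminaries. Marked sequences are introduced in
Section~\ref{s:marked}, and Section~\ref{s:functor} uses them to obtain
the functors. Flow invariance is proved in Section~\ref{s:flow}, and
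Appendix~\ref{s:appendix} covers the non-monoidal case.

\section{Symbolic dynamics}\label{s:dynamics}

\subsection{Subshifts and flow equivalence}

Our general reference is~\cite{LM:1995}. Alphabets are finite and
nonempty. The free monoid $A^*$ has the discrete topology and identity
$\varepsilon$. We write $\be m(w)$ and $\te m(w)$ for the prefix and the
suffix of length $m$ of a word $w$, both being $w$ if $|w|<m$. A
sequence $z\in A^\ZZ$ is written $z=z^-.z^+$, with $z^-\in A^{\ZZ^-}$
and $z^+\in A^\NN$, and the shift map is given by
$(\sigma z)_i=z_{i+1}$.

A \emph{subshift} is a nonempty closed set $\X\subseteq A^\ZZ$ with
$\sigma(\X)=\X$. Its \emph{blocks} are the nonempty words occurring in
its points, and they form the language $L(\X)$. \emph{Morphisms} of
subshifts are continuous maps commuting with $\sigma$, and
\emph{conjugacies} are the bijective morphisms. By compactness, a
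continuous map from a closed subset of $A^\ZZ$ to a discrete space
depends on finitely many coordinates. In particular, it extends
continuously to $A^\ZZ$.

Let $\alpha\in A$ and $B=A\uplus\{\dia\}$. The \emph{symbol expansion}
of $\X$ at $\alpha$ is the subshift $\X'\subseteq B^\ZZ$ formed by the
sequences obtained from points of $\X$ by inserting $\dia$ after every
$\alpha$, together with their shifts. Thus
\begin{equation}\label{eq:expansion}
  z_0=\alpha\iff z_1=\dia\qquad(z\in\X').
\end{equation}
We use flow equivalence only through the following classical
description.

\begin{Thm}[Parry and Sullivan~\cite{PS:1975}]\label{t:PS}
Flow equivalence of subshifts is the least equivalence relation that
relates every subshift to its conjugates and to its symbol expansions.
\end{Thm}

\subsection{Local substitutions}

For a map $\varphi\colon A^\ZZ\to B^*$ and $n\geq0$, put
\[
  \varphi(z,n)=\varphi(z)\,\varphi(\sigma z)\cdots\varphi(\sigma^{n-1}z).
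\]

\begin{Def}
A \emph{local substitution} from $A$ to $B$ is a continuous map
$\varphi\colon A^\ZZ\to B^*$ for which there is $r\geq1$ such that
$\varphi(z,r)\neq\varepsilon$ for all $z\in A^\ZZ$.
\end{Def}

Note that $|\varphi(z,n)|\geq\lfloor n/r\rfloor$. Replacing each letter
$z_i$ by the word $\varphi(\sigma^iz)$ gives a continuous map
$\bar\varphi\colon A^\ZZ\to B^\ZZ$, namely
\[
  \bar\varphi(z)=\cdots\varphi(\sigma^{-2}z)\,\varphi(\sigma^{-1}z)\,.\,
  \varphi(z)\,\varphi(\sigma z)\cdots .
\]
It satisfies
$\bar\varphi(\sigma^nz)=\sigma^{|\varphi(z,n)|}\bar\varphi(z)$. We say
that $\varphi$ \emph{maps $\X$ into $\Y$} if
$\bar\varphi(\X)\subseteq\Y$.

The \emph{identity} local substitution is $z\mapsto z_0$. If $\psi$ is a
local substitution from $B$ to $C$, then applying $\varphi$ and then
$\psi$ amounts to applying the local substitution $\psi\varphi$ defined
by $(\psi\varphi)(z)=\psi\bigl(\bar\varphi(z),|\varphi(z)|\bigr)$. That
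is,
\begin{equation}\label{eq:composite}
  (\psi\varphi)(z,n)=\psi\bigl(\bar\varphi(z),|\varphi(z,n)|\bigr)
  \qquad\text{and}\qquad
  \overline{\psi\varphi}=\bar\psi\circ\bar\varphi .
\end{equation}

\section{Free profinite semigroups}\label{s:profinite}

\subsection{Pseudowords}

Recall that $\LSl$ is the pseudovariety of finite semigroups $S$ such
that $eSe$ is a semilattice for each idempotent $e$, and $\pv D$ is that
of finite semigroups whose idempotents are right zeros. Throughout the
paper, $\pv V$ is a pseudovariety of semigroups such that
\[
  \LSl\subseteq\pv V=\pv V*\pv D .
\]
The equality means that $\pv V$ contains every semidirect product of a
member of $\pv V$ by a member of $\pv D$.

We write $T^I$ for the semigroup $T$ with a new identity $I$ adjoined.
One calls $\pv V$ \emph{monoidal} if it is generated by monoids. In that
case $T\in\pv V$ implies $T^I\in\pv V$. Indeed, $T$ divides a monoid
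$M\in\pv V$, so $T^I$ divides $M^I$, which embeds in the product of $M$
with the two-element semilattice.

Let $\Om A$ be the free pro-$\pv V$ semigroup on $A$, and let
$\widehat A=\Om A^I$, with the identity isolated and identified with
$\varepsilon$. The elements of $\widehat A$ are called
\emph{pseudowords}. We need two standard facts.
\begin{enumerate}
\item[(F1)] The monoid $\widehat A$ is compact and metrizable, and
  contains $A^*$ as a dense submonoid. Each homomorphism
  $A^+\to T\in\pv V$ extends to a continuous homomorphism
  $\widehat A\to T^I$, and these extensions separate points.
\item[(F2)] For $w\in A^+$, the sets $\{w\}$, $w\widehat A$,
  $\widehat Aw$ and $\widehat Aw\widehat A$ are clopen. They meet $A^*$
  in $\{w\}$, $wA^*$, $A^*w$ and $A^*wA^*$, respectively.
\end{enumerate}
The second fact holds because these four languages are recognized by
members of $\LSl$, and the closure of a language $L$ recognized by a
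member of $\pv V$ is a clopen set meeting $A^+$ in
$L$~\cite[Theorem~3.6.1]{Almeida:1994}.

A pseudoword is \emph{infinite} if it is not a word. By (F2), a
convergent sequence of words has an infinite limit exactly when their
lengths tend to infinity. Also by (F2), the maps $\be m$ and $\te m$
extend continuously to $\widehat A$, and an infinite pseudoword $u$ has
exactly one prefix and one suffix of each finite length. These determine
its \emph{rays} $\ori u\in A^\NN$ and $\ole u\in A^{\ZZ^-}$.

For $x\in A^{\ZZ^-}$ and $y\in A^\NN$, let $xu$ and $uy$ be the
concatenations if $u$ is a word, and let $xu=\ole u$ and $uy=\ori u$ if
$u$ is infinite. These operations are continuous by (F2). By density,
they are actions of $\widehat A$.

\subsection{The Karoubi envelope of the mirage}

A \emph{compact category} is a small category whose objects and arrows
form compact Hausdorff spaces, with continuous structure maps. A natural
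isomorphism is \emph{continuous} if it is continuous as a map from
objects to arrows. Its inverse is then continuous too, since inversion
of arrows has a closed graph. Two compact categories are
\emph{continuously equivalent} if there are continuous functors between
them, in both directions, whose composites are continuously isomorphic
to the identity functors. This is an equivalence relation.

The objects of the \emph{Karoubi envelope} $\Kar(\Om A)$ are the
idempotents of $\Om A$, all of which are infinite. Its arrows $f\to e$
are the triples $(e,u,f)$ with $u=euf$, and we call $u$ the
\emph{label}. Composition is given by $(e,u,f)(f,v,g)=(e,uv,g)$, and
$1_e=(e,e,e)$. With the product topology, this is a compact category.

The \emph{mirage} $\Mir(\X)$ of $\X\subseteq A^\ZZ$ is the set of
$u\in\Om A$ such that every nonempty word that is a factor of $u$ lies
in $L(\X)$. It is a closed set, and it contains the nonempty factors of
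its elements. The idempotents in $\Mir(\X)$ and the arrows labeled in
$\Mir(\X)$ form a compact subcategory $\Kar(\Mir(\X))$. To see that it
is closed under composition, take arrows $(e,u,f)$ and $(f,v,g)$ and
approximate $u$ and $v$ by words. By (F2), a factor of length $m$ of
$uv$ is a factor of $u$, of $v$, or of $\te m(f)\be m(f)$. The last word
is a factor of $ff=f$, and hence of $u$.

\section{Marked sequences}\label{s:marked}

Consider the compact metrizable space
\[
  \Gamma(A)=A^{\ZZ^-}\times\widehat A\times A^\NN .
\]
Its elements are the \emph{marked sequences} $\gamma=\mk xuy$. We call
$u$ the \emph{label} of $\gamma$. The \emph{endpoints} of $\gamma$ are
the elements $\partial_0\gamma=x.uy$ and $\partial_1\gamma=xu.y$ of
$A^\ZZ$, which depend continuously on $\gamma$. The product
$\gamma\gamma'$ is defined when $\partial_1\gamma=\partial_0\gamma'$, by
the associative rule
\begin{equation}\label{eq:product}
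  \mk xu{vy}\,\mk{xu}vy=\mk x{uv}y .
\end{equation}

A marked sequence is \emph{finite} if its label is a word. It is then
just a point $z\in A^\ZZ$ with an interval $[0,n)$ marked, and we denote
it by $\langle z,n\rangle$. Its endpoints are $z$ and $\sigma^nz$. The
finite marked sequences are dense in $\Gamma(A)$. Approximating $u$ and
$v$ by words in~\eqref{eq:product}, we see that the composable pairs of
finite marked sequences are also dense among all composable pairs.

A local substitution $\varphi$ acts on finite marked sequences by
substituting every letter and leaving the two marks in place:
\begin{equation}\label{eq:action}
  \widehat\varphi\langle z,n\rangle
  =\bigl\langle\bar\varphi(z),|\varphi(z,n)|\bigr\rangle
  =\mk{\bar\varphi(z)^-}{\varphi(z,n)}{\bar\varphi(\sigma^nz)^+}.
\end{equation}
We wish to extend this action to $\Gamma(A)$. The hypothesis
$\pv V=\pv V*\pv D$ enters the paper only through the next lemma.

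\begin{Lemma}\label{l:wreath}
Let $T\in\pv V$ and $m\geq1$, and let $g$ map the nonempty words of
length at most $m+1$ into $T$. Then the map $g^*\colon A^+\to T$ given by
\[
  g^*(a_1\cdots a_n)=\prod_{i=1}^n g\bigl(\te{m+1}(a_1\cdots a_i)\bigr)
  \qquad(a_i\in A)
\]
extends continuously to $\Om A$.
\end{Lemma}

\begin{proof}
Let $Q$ be the monoid of words of length at most $m$, with product
$q\cdot q'=\te m(qq')$. The semigroup $D=Q\setminus\{\varepsilon\}$
belongs to $\pv D$. Hence $\pv V$ contains the semidirect product
$T^Q\rtimes D$, in which
\[
  (F,d)(F',d')=\bigl(q\mapsto F(q)F'(q\cdot d),\ d\cdot d'\bigr).
\]
Consider the homomorphism $A^+\to T^Q\rtimes D$ that sends a letter $a$
to $(q\mapsto g(qa),\,a)$. If it sends $w$ to $(F,d)$, then
$F(\varepsilon)=g^*(w)$. Now apply (F1).
\end{proof}

\begin{Lemma}\label{l:continuity}
For every local substitution $\varphi$ from $A$ to $B$, the map
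$\langle z,n\rangle\mapsto\varphi(z,n)$ extends to a continuous map
$\Gamma(A)\to\widehat B$.
\end{Lemma}

\begin{proof}
Choose $k\geq1$ and $\Phi\colon A^{2k+1}\to B^*$ such that
$\varphi(z)=\Phi(z_{[-k,k]})$. For $w\in A^*$, let $\Phi^*(w)$ be the
product of the values of $\Phi$ on the successive factors of $w$ of
length $2k+1$. The map in the statement sends a finite marked sequence
$\mk xuy$ to $\Phi^*(x_{[-k,-1]}\,u\,y_{[0,k-1]})$. So it suffices to
extend $\Phi^*$ to a continuous map $\widehat A\to\widehat B$.

By (F1), the homomorphisms $h\colon B^+\to T\in\pv V$ embed $\widehat B$
as a closed subspace of a product of monoids $T^I$. Hence it suffices to
extend each map $h\circ\Phi^*\colon A^*\to T^I$ continuously. Put
$g(v)=h(\Phi(v))$ if $|v|=2k+1$, and $g(v)=I$ if $1\leq|v|\leq2k$. Then
$h\circ\Phi^*=g^*$ on $A^+$, with $m=2k$. If $\pv V$ is monoidal, then
$T^I\in\pv V$, and Lemma~\ref{l:wreath} finishes the proof. For other
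$\pv V$, this last step is done in Appendix~\ref{s:appendix}.
\end{proof}

\begin{Prop}\label{p:action}
The action~\eqref{eq:action} extends uniquely to a continuous map
$\widehat\varphi\colon\Gamma(A)\to\Gamma(B)$. This map preserves
products, and takes infinite labels to infinite labels. Moreover,
$\widehat{\psi\varphi}=\widehat\psi\circ\widehat\varphi$, and the
identity local substitution acts as the identity.
\end{Prop}

\begin{proof}
Let $\widehat\varphi(\gamma)$ have the label provided by
Lemma~\ref{l:continuity}, and the outer components
$\bar\varphi(\partial_0\gamma)^-$ and $\bar\varphi(\partial_1\gamma)^+$.
This is a continuous extension of~\eqref{eq:action}, unique by density.
The equalities
\[
  \partial_i\widehat\varphi(\gamma)=\bar\varphi(\partial_i\gamma),\qquad
  \widehat\varphi(\gamma\gamma')=\widehat\varphi(\gamma)\widehat\varphi(\gamma'),\qquad
  \widehat{\psi\varphi}(\gamma)=\widehat\psi(\widehat\varphi(\gamma))
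\]
hold for finite marked sequences by~\eqref{eq:action}
and~\eqref{eq:composite}, and so they hold in general by density. The
same goes for the claim about the identity. Infinite labels are
preserved because $|\varphi(z,n)|\geq\lfloor n/r\rfloor$.
\end{proof}

\section{Functors induced by local substitutions}\label{s:functor}

The Karoubi envelope can be read off from $\Gamma(A)$. For an arrow
$(e,u,f)$ of $\Kar(\Om A)$, put
\[
  [e,u,f]=\mk{\ole e}u{\ori f}\qquad\text{and}\qquad[e]=[e,e,e].
\]
The endpoints of $[e,u,f]$ are $\li e$ and $\li f$, and
$[e,u,f][f,v,g]=[e,uv,g]$.

Conversely, suppose that $\gamma=\mk xey$ has an infinite label and that
$\gamma\gamma=\gamma$. Then $e$ is idempotent, and
$\partial_0\gamma=\partial_1\gamma$ gives $x=\ole e$ and $y=\ori e$.
Thus $\gamma=[e]$. Furthermore, if $\gamma=[e]\gamma[f]$ has label $u$,
then $u=euf$ and $\gamma=[e,u,f]$.

Let $\varphi$ be a local substitution from $A$ to $B$. By these remarks
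and Proposition~\ref{p:action}, each arrow $(e,u,f)$ determines a unique
arrow $(e',u',f')$ of $\Kar(\Om B)$ such that
\[
  \widehat\varphi[e]=[e'],\qquad
  \widehat\varphi[e,u,f]=[e',u',f'],\qquad
  \widehat\varphi[f]=[f'].
\]
We put $\varphi_\Kar(e)=e'$ and $\varphi_\Kar(e,u,f)=(e',u',f')$.
Proposition~\ref{p:action} now translates as follows.

\begin{Prop}\label{p:functor}
The map $\varphi_\Kar\colon\Kar(\Om A)\to\Kar(\Om B)$ is a continuous
functor. One has $(\psi\varphi)_\Kar=\psi_\Kar\circ\varphi_\Kar$, and
the identity local substitution induces the identity functor.\qed
\end{Prop}

To compute $u'$, choose words $u_n\to u$ and consider the
\emph{approximating points}
\[
  z^{(n)}=\ole e\,.\,u_n\ori f\in A^\ZZ .
\]
Then $\langle z^{(n)},|u_n|\rangle\to[e,u,f]$, and therefore
\begin{equation}\label{eq:limits}
  z^{(n)}\to\li e,\qquad
  \sigma^{|u_n|}z^{(n)}\to\li f,\qquad
  \varphi(z^{(n)},|u_n|)\to u'.
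\end{equation}
The next lemma is what lets us pass from a subshift to its mirage.

\begin{Lemma}\label{l:orbit}
Let $(e,u,f)$ be an arrow of $\Kar(\Mir(\X))$, and let
$U\subseteq A^\ZZ$ be an open set containing $\X$. For all large $n$,
the whole orbit of $z^{(n)}$ lies in $U$.
\end{Lemma}

\begin{proof}
By compactness, there is $l$ such that $U$ contains every $z$ with
$z_{[-l,l]}\in L(\X)$. Put $m=2l+1$. By (F2), for large $n$ the word
$u_n$ has the same factors of length $m$ as $u$, begins with
$\be m(u)=\be m(e)$, and ends with $\te m(u)=\te m(f)$. Each factor of
length $m$ of $z^{(n)}$ then occurs in $u_n$, in $\li e$, or in $\li f$.
It is thus a factor of $u$, of $ee=e$, or of $ff=f$. In every case it is
a block of $\X$.
\end{proof}

\begin{Prop}\label{p:restriction}
If the local substitution $\varphi$ maps $\X$ into $\Y$, then
$\varphi_\Kar$ restricts to a functor
$\Kar(\Mir(\X))\to\Kar(\Mir(\Y))$. This functor depends only on the
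values of $\varphi$ on~$\X$.
\end{Prop}

\begin{proof}
Let $(e,u,f)$ be an arrow of $\Kar(\Mir(\X))$, and let the word $w$ be a
factor of $u'$ of length $l\geq1$. By~\eqref{eq:limits} and (F2), for
large $n$ the word $w$ occurs in $\varphi(z^{(n)},|u_n|)$. If this
occurrence starts in $\varphi(\sigma^iz^{(n)})$, then it lies within
$\varphi(\sigma^iz^{(n)},rl+1)$, because the next $rl$ terms supply at
least $l$ letters. Lemma~\ref{l:orbit}, applied to
$U=\{z\mid\varphi(z,rl+1)\in L(\Y)\}$, gives $w\in L(\Y)$. Hence
$u'\in\Mir(\Y)$.

If $\psi$ agrees with $\varphi$ on $\X$, apply Lemma~\ref{l:orbit} to
$U=\{z\mid\varphi(z)=\psi(z)\}$. By~\eqref{eq:limits}, the two functors
give the same label on every arrow. Taking identity arrows, we see that
they also agree on objects.
\end{proof}

\begin{Thm}\label{t:functor}
The assignment $\X\mapsto\Kar(\Mir(\X))$ extends to a functor from
subshifts to compact categories. In particular, conjugate subshifts have
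isomorphic compact categories.
\end{Thm}

\begin{proof}
Given a morphism $\pi\colon\X\to\Y$, extend $z\mapsto\pi(z)_0$ to a
continuous map $\varphi\colon A^\ZZ\to B$. This is a local substitution,
and $\bar\varphi$ agrees with $\pi$ on $\X$. Send $\pi$ to the
restriction of $\varphi_\Kar$, which by Proposition~\ref{p:restriction}
does not depend on the extension chosen. If $\psi$ is chosen for a
morphism $\rho$ with domain $\Y$, then $\psi\varphi$ may be chosen for
$\rho\circ\pi$. So Proposition~\ref{p:functor} applies.
\end{proof}

\section{Invariance under flow equivalence}\label{s:flow}

Identity~\eqref{eq:coboundary} below says that $\varphi$ reproduces its
input, except that it may run ahead of it by a word $p(z)$.

\begin{Prop}\label{p:coboundary}
Let $\varphi$ be a local substitution from $A$ to $A$ mapping $\X$ into
itself. Suppose that some continuous map $p\colon A^\ZZ\to A^*$
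satisfies
\begin{equation}\label{eq:coboundary}
  p(z)\,\varphi(z)=z_0\,p(\sigma z)\qquad(z\in\X).
\end{equation}
Then the restriction of $\varphi_\Kar$ to $\Kar(\Mir(\X))$ is
continuously isomorphic to the identity functor.
\end{Prop}

\begin{proof}
For an object $e$, put $p_e=p(\li e)$. Let $(e,u,f)$ be an arrow of
$\Kar(\Mir(\X))$, with image $(e',u',f')$. The set of points
satisfying~\eqref{eq:coboundary} is open, so by Lemma~\ref{l:orbit} it
contains the orbit of $z^{(n)}$ for large $n$.
Applying~\eqref{eq:coboundary} at $|u_n|$ successive points of that
orbit gives
\[
  p(z^{(n)})\,\varphi(z^{(n)},|u_n|)=u_n\,p(\sigma^{|u_n|}z^{(n)}).
\]
In the limit, by~\eqref{eq:limits}, we obtain
\begin{equation}\label{eq:intertwine}
  p_e\,u'=u\,p_f .
\end{equation}

In particular $p_ee'=ep_e$. Call this pseudoword $s$, and put
$\eta_e=(e,s,e')$. This is an arrow of $\Kar(\Om A)$ that depends
continuously on $e$. Since $e$ and $e'$ are infinite, comparing prefixes
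and suffixes of length $|p_e|$ in $p_ee'=ep_e$ shows that $e=p_ev$ and
$e'=wp_e$ for some pseudowords $v$ and $w$. Hence
\[
  sv=e\qquad\text{and}\qquad ws=e'.
\]
It follows that $(e',e've,e)$ is a right inverse of $\eta_e$ and that
$(e',e'we,e)$ is a left inverse. The labels of these three arrows are
factors of $e$ or of $e'$, so $\eta_e$ is an isomorphism of
$\Kar(\Mir(\X))$.

Finally, by~\eqref{eq:intertwine},
\[
  \eta_e\,(e',u',f')=(e,ep_eu',f')=(e,up_f,f')=(e,u,f)\,\eta_f ,
\]
which is naturality.
\end{proof}

We can now prove the main theorem. For monoidal $\pv V$, it is the
theorem of Costa and Steinberg.

\begin{Thm}\label{t:main}
Let $\pv V$ be a pseudovariety of semigroups with
$\LSl\subseteq\pv V=\pv V*\pv D$. If $\X$ and $\Y$ are flow equivalent
subshifts, then the compact categories $\Kar(\Mir(\X))$ and
$\Kar(\Mir(\Y))$ are continuously equivalent.
\end{Thm}

\begin{proof}
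By Theorems~\ref{t:PS} and~\ref{t:functor}, we may assume that $\Y$ is
the symbol expansion $\X'\subseteq B^\ZZ$ of $\X\subseteq A^\ZZ$ at a
letter $\alpha$. Define $E\colon A^\ZZ\to B^*$ and
$C\colon B^\ZZ\to A^*$ by
\[
  E(z)=\begin{cases}
    \alpha\dia&\text{if }z_0=\alpha,\\
    z_0&\text{otherwise,}
  \end{cases}
  \qquad
  C(z)=\begin{cases}
    z_0&\text{if }z_0\in A,\\
    \varepsilon&\text{if }z_{-1}z_0=\alpha\dia,\\
    \alpha&\text{otherwise.}
  \end{cases}
\]
The last case does not occur on $\X'$. It ensures that $C$ never erases
two consecutive letters, so that both maps are local substitutions.

The composite $CE$ is the identity local substitution. As $\X'$ consists
of the shifts of the points of $\bar E(\X)$, it follows that $E$ maps
$\X$ into $\X'$ and that $C$ maps $\X'$ into $\X$. By
Propositions~\ref{p:functor} and~\ref{p:restriction}, we have continuous
functors $E_\Kar$ and $C_\Kar$ between $\Kar(\Mir(\X))$ and
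$\Kar(\Mir(\X'))$, and $C_\Kar\circ E_\Kar$ is the identity.

For the other composite, put $p(z)=\dia$ if $z_0=\dia$, and
$p(z)=\varepsilon$ otherwise. By~\eqref{eq:expansion}, the values for
$z\in\X'$ are as follows.
\[
  \begin{array}{c|ccc}
    z_0&p(z)&(EC)(z)&p(\sigma z)\\\hline
    \alpha&\varepsilon&\alpha\dia&\dia\\
    \dia&\dia&\varepsilon&\varepsilon\\
    a\in A\setminus\{\alpha\}&\varepsilon&a&\varepsilon
  \end{array}
\]
In each row, $p(z)\,(EC)(z)=z_0\,p(\sigma z)$. By
Proposition~\ref{p:coboundary}, the functor
$E_\Kar\circ C_\Kar=(EC)_\Kar$ is continuously isomorphic to the
identity of $\Kar(\Mir(\X'))$.
\end{proof}

We close by recovering the application to profinite groups. Let
$S(\X)\subseteq\Mir(\X)$ be the set of nonempty factors of elements of
$\overline{L(\X)}$. If $\X$ is irreducible, then each of $S(\X)$ and
$\Mir(\X)$ has a least $\J$-class, which is regular
(see~\cite{CS:2011} and~\cite[Section~3]{CS:2021}). The maximal
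subgroups of these two classes are, by definition, the profinite groups
$G_{\pv V}(\X)$ and $\widetilde G_{\pv V}(\X)$, respectively.

\begin{Cor}
If $\X$ and $\Y$ are flow equivalent irreducible subshifts, then
$G_{\pv V}(\X)\cong G_{\pv V}(\Y)$ and
$\widetilde G_{\pv V}(\X)\cong\widetilde G_{\pv V}(\Y)$ as profinite
groups.
\end{Cor}

\begin{proof}
The automorphism group of an object $e$ is the maximal subgroup at $e$.
Moreover, $e\leq_\J f$ if and only if $e$ is a retract of $f$: from
$e=sft$ we get $1_e=(e,esf,f)(f,fte,e)$, and the converse is clear. A
continuous equivalence preserves compact automorphism groups, and it
preserves and reflects retracts. This settles the case of
$\widetilde G_{\pv V}$.

The equivalence we constructed and its pseudo-inverse are composites of
functors $\varphi_\Kar$. So, for $G_{\pv V}$, it remains to check that
if a local substitution $\varphi$ maps a subshift $\X_1$ into a subshift
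$\X_2$, then $\varphi_\Kar(e)\in S(\X_2)$ for every idempotent
$e\in S(\X_1)$. Suppose that $set\in\overline{L(\X_1)}$. By compactness,
some marked sequence $\gamma=\mk x{set}y$ is a limit of finite marked
sequences $\langle z,n\rangle$ with $z\in\X_1$. The label of
$\widehat\varphi(\gamma)$ then lies in $\overline{L(\X_2)}$. Since
\[
  \gamma=\mk x{se}{\ori e}\,[e]\,\mk{\ole e}{et}y,
\]
that label has $\varphi_\Kar(e)$ as a factor.
\end{proof}

\appendix

\section{Pseudovarieties that are not monoidal}\label{s:appendix}

Here we finish the proof of Lemma~\ref{l:continuity} without assuming
that $T^I\in\pv V$. We keep the notation of that proof, and must extend
$h\circ\Phi^*$ continuously to $\widehat A$. The idea is to replace the
occurrences of $I$ in the product $g^*(w)$ by idempotents of $T$ that do
not change its value.

For a word $w=a_1\cdots a_n$, put
\[
  c_i=g\bigl(\te{2k+1}(a_1\cdots a_i)\bigr)\in T^I
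  \qquad\text{and}\qquad
  c_{(i,j]}=c_{i+1}\cdots c_j ,
\]
so that $h(\Phi^*(w))=c_{(0,n]}$. Among any $r+2k$ consecutive terms
$c_i$, at least one lies in $T$. Let $N=(r+2k)(|T|+1)$.

Call $i\in[N,n]$ a \emph{stop} if $c_{(i-N,i]}\,e=c_{(i-N,i]}$ for some
idempotent $e\in T$. Let $e_i$ be the first such idempotent in a fixed
enumeration of $T$. Then
\begin{equation}\label{eq:stop}
  c_{(0,i]}\,e_i=c_{(0,i]} .
\end{equation}

Every interval $(j,j+N]\subseteq[N,n]$ contains a stop. Indeed, it has
at least $|T|+1$ positions $i$ with $c_i\in T$, so two of them, say
$i<i'$, satisfy $c_{(j,i]}=c_{(j,i']}$. This element is fixed under
right multiplication by $c_{(i,i']}\in T$, and hence by an idempotent
power of $c_{(i,i']}$. Since $i-N\leq j$, the position $i$ is a stop.

By (F2), the sets $v\widehat A$ with $|v|=2N$, together with finitely
many isolated words, form a clopen partition of $\widehat A$. We may
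therefore fix $v$ and consider only words $w$ with prefix $v$. The first
stop $i_0$ is less than $2N$, so $i_0$, $e_{i_0}$ and $c_{(0,i_0]}$ are
determined by $v$. Define $d_1,\ldots,d_n\in T$ as follows. Put
$d_1=c_{(0,i_0]}$, and $d_i=e_{i_0}$ for $1<i\leq i_0$. For $i>i_0$, let
$j\in[i-N,i)$ be the last stop before $i$, and put
\[
  d_i=\begin{cases}
    c_{(j,i]}\,e_i&\text{if $i$ is a stop,}\\
    e_j&\text{otherwise.}
  \end{cases}
\]
By~\eqref{eq:stop} and induction on $i\geq i_0$, we have
$d_1\cdots d_i=c_{(0,j]}$, where $j$ is now the last stop not exceeding
$i$. Thus, if $\ell$ is the last stop of $w$,
\begin{equation}\label{eq:delay}
  h(\Phi^*(w))=(d_1\cdots d_n)\,c_{(\ell,n]} .
\end{equation}

Put $m=2N+2k$. With $v$ fixed, $d_i$ is a function of the word
$\te{m+1}(a_1\cdots a_i)$. Indeed, if this word has length at most $m$,
then it is all of $a_1\cdots a_i$. Otherwise $i>m$, and the word
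determines $c_{i-2N},\ldots,c_i$. These in turn determine the stops in
$[i-N,i]$ and their idempotents, and hence $d_i$. For the same reason,
$c_{(\ell,n]}$ is a function of $\te{m+1}(w)$.

The first factor in~\eqref{eq:delay} therefore extends continuously to
$v\widehat A$ by Lemma~\ref{l:wreath}, applied to $T\in\pv V$. The
second does so because $\te{m+1}$ is continuous. This completes the
proof of Lemma~\ref{l:continuity}.\qed

\begin{thebibliography}{99}

\bibitem{Almeida:1994}
J.~Almeida, \emph{Finite semigroups and universal algebra}, World
Scientific, Singapore, 1994.

\bibitem{Almeida:2005}
J.~Almeida, \emph{Profinite semigroups and applications}, Structural
theory of automata, semigroups, and universal algebra, Springer,
Dordrecht, 2005, pp.~1--45.

\bibitem{AC:2009}
J.~Almeida and A.~Costa, \emph{Infinite-vertex free profinite
semigroupoids and symbolic dynamics}, J. Pure Appl. Algebra
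\textbf{213} (2009), 605--631.

\bibitem{AC:2016}
J.~Almeida and A.~Costa, \emph{A geometric interpretation of the
Sch\"utzenberger group of a minimal subshift}, Ark. Mat. \textbf{54}
(2016), 243--275.

\bibitem{ACG:2026}
J.~Almeida, A.~Costa, and H.~Goulet-Ouellet, \emph{Profinite approach to
S-adic shift spaces II: Invertible directive sequences},
arXiv:2611.04737, 2026.

\bibitem{BCE:2017}
M.~Boyle, T.~M. Carlsen, and S.~Eilers, \emph{Flow equivalence and
isotopy for subshifts}, Dyn. Syst. \textbf{32} (2017), 305--325.

\bibitem{Costa:2006}
A.~Costa, \emph{Conjugacy invariants of subshifts: an approach from
profinite semigroup theory}, Internat. J. Algebra Comput. \textbf{16}
(2006), 629--655.

\bibitem{Costa:2023}
A.~Costa, \emph{A profinite approach to complete bifix decodings of
recurrent languages}, Forum Math. \textbf{35} (2023), 1021--1045.

\bibitem{CS:2011}
A.~Costa and B.~Steinberg, \emph{Profinite groups associated to sofic
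shifts are free}, Proc. London Math. Soc. \textbf{102} (2011), 341--369.

\bibitem{CS:2016}
A.~Costa and B.~Steinberg, \emph{A categorical invariant of flow
equivalence of shifts}, Ergodic Theory Dynam. Systems \textbf{36}
(2016), 470--513.

\bibitem{CS:2021}
A.~Costa and B.~Steinberg, \emph{The Karoubi envelope of the mirage of a
subshift}, Comm. Algebra \textbf{49} (2021), 4820--4856;
arXiv:2005.07490.

\bibitem{LM:1995}
D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and
coding}, Cambridge University Press, Cambridge, 1995.

\bibitem{PS:1975}
B.~Parry and D.~Sullivan, \emph{A topological invariant of flows on
$1$-dimensional spaces}, Topology \textbf{14} (1975), 297--299.

\bibitem{Straubing:1985}
H.~Straubing, \emph{Finite semigroup varieties of the form $V*D$}, J.
Pure Appl. Algebra \textbf{36} (1985), 53--94.

\bibitem{Tilson:1987}
B.~Tilson, \emph{Categories as algebra: an essential ingredient in the
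theory of monoids}, J. Pure Appl. Algebra \textbf{48} (1987), 83--198.

\end{thebibliography}

\end{document}
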